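\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hG}{\hat\Gamma}

\begin{document}

\title{Thermodynamic uncertainty relations for arbitrary memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which memory kernels a driven one-dimensional generalised Langevin equation obeys a thermodynamic uncertainty relation (TUR) whose only cost is the entropy production. The answer is set by one number, $\Q=\sup|\partial_k(k\hG)|/\Re\hG$, where $\hG(k)$ is the Laplace transform of the kernel. If $\Q$ is finite, a TUR holds at all times, for anharmonic potentials, and for both state-dependent observables and currents. Its best constant lies between $\Q$ and $2\Q$. If $\Q$ is infinite, no constant works. With inertia the signal includes a derivative with respect to the mass, which cannot be omitted. Hydrodynamic memory lowers the minimal uncertainty product from $2$ to a value between $2/9$ and $4/9$. For a bath with a sharp resonance we find the best constant to leading order.
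\end{abstract}

\noindent{\it Keywords\/}: uncertainty relations, generalised Langevin equation, entropy production, response, hydrodynamic memory

\section{Introduction}

A small system in contact with a heat bath pays for precision with dissipation. According to the \emph{thermodynamic uncertainty relation} (TUR), the variance of a steady current times the entropy production is at least twice the squared mean current~\cite{bar15,gin16}. For overdamped Markov dynamics this extends to transients, to time-dependent driving and to state-dependent observables, once the mean is replaced by its response to a rescaling of time~\cite{liu20,koy20}. With inertia the original form fails~\cite{pie22}, while bounds on the response to parameters such as the friction coefficient remain valid~\cite{lee21,vu26}.

Less is known when the bath has memory. Di Terlizzi and Baiesi~\cite{dit20} bounded the signal-to-noise ratio of one-time observables for a linear generalised Langevin equation (GLE) with Gaussian statistics. Their cost function is a Fisher information, which they related to the entropy production rate at long times, under steady dragging and in Markovian cases. Other relations, with generalised costs, cover delayed forces~\cite{vu19} and nonlinear friction with memory~\cite{pla24}.

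An entropic bound at all times is known for overdamped motion when the kernel is a Dirac delta plus decaying exponentials with positive amplitudes. The GLE is then part of an ordinary overdamped Markov system~\cite{dec26}, to which the TUR of~\cite{koy20} applies. Funo, Van Vu and Saito~\cite{fun26} obtained the standard TUR for this class and sharpened it by subtracting a correlation term from the cost. This is the closest earlier result. For general kernels they also bounded bath-induced currents, in terms of a mean squared gradient of the observable instead of its variance. Hydrodynamic backflow, resonances and phonon bands all lie outside the exponential class.

In this work we settle the existence of an entropic TUR for every kernel. We show that the best constant $\C$ in the relation, normalised so that the standard TUR has $\C=1$, obeys $\Q\le\C\le2\Q$, where $\Q$ is an explicit functional of the kernel. The potential may be anharmonic and time dependent, and the statistics need not be Gaussian. The cost is the accumulated entropy production. The instantaneous rate cannot play this role in general, because memory can make it negative~\cite{str19,dec26}.

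The proof goes through a bound on the response to a change of the kernel. For Markov processes, response bounds with an entropic cost were developed in~\cite{pta24,chu26,vu26}, and we borrow the martingale argument of~\cite{vu26}. We also use the comparison between reduced and embedded entropy productions~\cite{str17,fun26}. The new step is to let the perturbation parameter be complex. Two-variable network synthesis~\cite{kum89,agl90} then provides a Markovian embedding that is analytic in this parameter, and the Schwarz lemma bounds its derivative regardless of the number of auxiliary variables.

Section~\ref{sec:model} defines the model. The bounds are derived in Section~\ref{sec:main} and evaluated for several baths in Section~\ref{sec:appl}. Section~\ref{sec:concl} concludes, and three appendices contain the technical steps.

\section{Model}
\label{sec:model}

We set $k_B=1$ and consider the GLE
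\begin{equation}\label{gle}
m\ddot x(t)=-\int_0^t\Gamma(t-t')\dot x(t')\,\dd t'+F(x(t),\nu t)+\eta(t).
\end{equation}
The force $F(x,\lambda)=-\partial_xU(x,\lambda)$ follows a protocol $\lambda=\nu t$ of speed $\nu$. The Gaussian noise has zero mean and $\av{\eta(t)\eta(t')}=T\,\Gamma(|t-t'|)$. The initial position $x_0$ has any density $P_0$ with finite moments and finite entropy. If $m>0$, the initial velocity $v_0$ has the Maxwell density $P^{\rm eq}(v)$. The variables $x_0$, $v_0$ and $\eta$ are independent.

Since $\Gamma$ is a covariance, its Laplace transform $\hG(k)$ is \emph{positive real}: it is analytic with positive real part for $\Re k>0$, and it is real for real $k$. We allow every such function with
\begin{equation}\label{hyp}
\lim_{k\to+\infty}\hG(k)/k=0,\qquad\text{and}\qquad m>0\ \text{ or }\ \inf\Re\hG>0 .
\end{equation}
The first condition says that any added mass is counted in $m$. The second says that overdamped motion needs an instantaneous friction. The free mobility and the free susceptibilities are
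\begin{equation}
\mu(k)=\frac1{mk+\hG(k)},\qquad \hat\chi_x(k)=\frac{\mu(k)}k,\qquad \chi(t)=\int_0^t\chi_x(t')\,\dd t' .
\end{equation}
By \eqref{hyp}, $\mu$ is bounded on each half-plane $\Re k\ge\sigma>0$, so $\chi_x$ is locally square integrable. Solving the linear part of \eqref{gle} gives
\begin{equation}\label{volt}
x(t)=x_0+\int_0^t\chi_x(t-t')F(x(t'),\nu t')\,\dd t'+\zeta(t),
\end{equation}
where the free displacement $\zeta=mv_0\chi_x+\chi_x*\eta$ is a centred Gaussian process with~\cite{kub66}
\begin{equation}\label{cov}
\av{\zeta(t)\zeta(t')}=T\,[\chi(t)+\chi(t')-\chi(|t-t'|)] .
\end{equation}
For singular kernels, \eqref{volt} and \eqref{cov} define the dynamics.

The observables are
\begin{equation}\label{obs}
O=R(x(t),\nu t)-R_0(x_0)+\nu\int_0^ta(x(t'),\nu t')\,\dd t' ,
\end{equation}
with variance $\av{\Delta^2O}$. They include the one-time observables $R(x(t))$ of~\cite{dit20}. They also include every Stratonovich current $\int_0^t g(x,\nu t')\circ\dd x$, for which $\partial_xR=g$, $R_0=R(\cdot,0)$ and $a=-\partial_\lambda R$. We take $U,R,R_0,a$ smooth, with all derivatives of at most polynomial growth in $x$ and with $\partial_x^2U$ bounded, locally uniformly in $\lambda$. None of these bounds enters the results, and $U$ need not be confining.

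Let $\Delta S_x$ be the change in the Shannon entropy of the position, and put
\begin{equation}\label{sigx}
\Sigma_x=\frac1T\Big\langle\int_0^tF\circ\dd x\Big\rangle+\Delta S_x .
\end{equation}
The total entropy production $\Sigma$ is the heat given to the bath, divided by $T$, plus the entropy change of the particle. For $m=0$ it equals $\Sigma_x$. For $m>0$ the kinetic energy and the entropy of the velocity combine into a Kullback--Leibler divergence $\KL$,
\begin{equation}\label{sig}
\Sigma=\Sigma_x-\KL\big[P(x,v,t)\,\|\,P(x,t)P^{\rm eq}(v)\big] .
\end{equation}

\section{General result}
\label{sec:main}

As in~\cite{koy20,lee21}, the signal is the response of the average to a rescaling of time. Writing $\av O$ as a function of $(t,\nu,m)$, we define
\begin{equation}\label{D}
\D\av O=-\frac{\dd}{\dd r}\av O(t/r,\,r\nu,\,m/r^2)\Big|_{r=1}
=(t\partial_t-\nu\partial_\nu+2m\partial_m)\av O .
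\end{equation}
For a given kernel and mass, let $\C\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{tur}
\frac{(\D\av O)^2}{\av{\Delta^2O}}\le\frac{\C^2}{2}\,\Sigma
\end{equation}
for all $U$, $P_0$, $O$, $\nu$ and $t$ for which the derivative exists. We will compare $\C$ with
\begin{equation}\label{Q}
\Q=\sup_{\Re k>0}\frac{|G'(k)|}{\Re\hG(k)},\qquad G(k)=k\hG(k) .
\end{equation}
A similar ratio defines the quality factor of an antenna~\cite{yag05}.

\subsection{Response to a change of the kernel}
\label{sec:resp}

We call $Z(k,\epsilon)$ a \emph{passive family} if it is analytic with positive real part for $\Re k>0$ and complex $|\epsilon|<1$, it is real for real arguments, and $Z(k,0)=\hG(k)$. By the Schwarz lemma, $\Re Z$ and $|Z|$ differ from their values at $\epsilon=0$ by at most a factor $(1+|\epsilon|)/(1-|\epsilon|)$. Each real $\epsilon$ thus defines a kernel obeying \eqref{hyp}, with mobility $\mu(k,\epsilon)=1/[mk+Z(k,\epsilon)]$. We vary $\epsilon$ at fixed $T$, $m$, $U$ and $P_0$, so that friction and noise change together.

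Consider first the dynamics \eqref{volt} for a mobility $\mu(k,\epsilon)$ that is a real polynomial in $\epsilon$ and $q=(1-k)/(1+k)$, with $\Re\mu>0$ for $|q|,|\epsilon|\le1$. Appendix~\ref{app:real} constructs a matrix $M(\epsilon)$, analytic for $|\epsilon|\le1$ and real for real $\epsilon$, such that
\begin{equation}\label{real}
M=\begin{pmatrix}M_{xx}&M_{xw}\\M_{wx}&M_{ww}\end{pmatrix},\qquad
\mu=M_{xx}-M_{xw}(k+M_{ww})^{-1}M_{wx},
\end{equation}
and whose Hermitian part $M_+=(M+M^\dagger)/2$ is positive definite for $|\epsilon|\le1$. Analyticity gives
\[
M_+(0)=\int_0^{2\pi}M_+(\e^{i\theta})\frac{\dd\theta}{2\pi},\qquad
M'(0)=2\int_0^{2\pi}\e^{-i\theta}M_+(\e^{i\theta})\frac{\dd\theta}{2\pi} .
\]
We apply the Cauchy--Schwarz inequality to the second integral, and then move the origin to $\epsilon$ by an automorphism of the disc. For real $\epsilon$ and real vectors $X,Y$ this yields
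\begin{equation}\label{schwarz}
|Y\cdot M'(\epsilon)X|\le\frac{2}{1-\epsilon^2}\sqrt{(Y\cdot M_+Y)(X\cdot M_+X)} .
\end{equation}

For real $\epsilon$, let $z=(x,w)$ and $H=U(x,\nu t)+|w|^2/2$, and consider the diffusion
\begin{equation}\label{emb}
\dd z=-M\nabla H\,\dd t+\sqrt{2TM_+}\,\dd W .
\end{equation}
The auxiliary vector $w$ starts independently of $x_0$ with density $P^{\rm eq}(w)\propto\e^{-|w|^2/2T}$. Eliminating $w$ shows that $\dot x$ responds to $F$ with the mobility \eqref{real}. For $F=0$ the process $w$ is stationary, and the correlation function of $\dot x$ is $2TM_{xx}\delta(t)-TM_{xw}\e^{-M_{ww}|t|}M_{wx}$, which integrates to \eqref{cov}. Hence $x$ obeys \eqref{volt}. No physical meaning or time-reversal parity has to be assigned to $w$.

Let $p(z,t')$ be the density of \eqref{emb}, and define
\[
X=-\nabla(H+T\ln p),\qquad
\psi(z,t')=\Big\langle R(x(t),\nu t)+\nu\int_{t'}^ta\,\dd t''\ \Big|\ z(t')=z\Big\rangle .
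\]
The generator is $\mathcal L\psi=-\nabla\psi\cdot M\nabla H+T\sum_{ij}M_{ij}\partial_i\partial_j\psi$. Neither $H$ nor the initial density depends on $\epsilon$, so Duhamel's formula and an integration by parts give
\begin{equation}\label{duh}
\partial_\epsilon\av O=\int_0^t\av{(\partial_\epsilon\mathcal L)\psi}\,\dd t'=\int_0^t\av{\nabla\psi\cdot M'X}\,\dd t' .
\end{equation}
By It\^o's formula, $O-\av{O|z(0)}=\int_0^t\nabla\psi\cdot\sqrt{2TM_+}\,\dd W$. Therefore
\begin{equation}\label{var}
\av{\Delta^2O}\ge2T\int_0^t\av{\nabla\psi\cdot M_+\nabla\psi}\,\dd t' .
\end{equation}
The Fokker--Planck equation reads $\partial_tp=-\nabla\cdot(pMX)$. It gives $\frac{\dd}{\dd t}\av{H+T\ln p}=\av{\partial_tH}-\av{X\cdot M_+X}$, that is,
\begin{equation}\label{ep}
\frac1T\int_0^t\av{X\cdot M_+X}\,\dd t'=\Sigma_x-\KL\big[p(x,w,t)\,\|\,P(x,t)P^{\rm eq}(w)\big].
\end{equation}

We now remove $w$ from the last expression. Imagine switching the force off at time $t$, and let $\xi=x(t+s)-x(t)$ for a small $s>0$. This displacement depends only on $w(t)$ and on later noise. If $w(t)$ were in equilibrium, $\xi$ would have the centred Gaussian density $N_s$ of variance $2T\chi(s)$. By the data-processing inequality, \eqref{ep} is at most
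\begin{equation}\label{sigs}
\Sigma^{(s)}=\Sigma_x-\KL\big[P(x,\xi)\,\|\,P(x,t)N_s(\xi)\big].
\end{equation}
Inserting \eqref{schwarz} in \eqref{duh} and using the Cauchy--Schwarz inequality once more, we find
\begin{equation}\label{poly}
(\partial_\epsilon\av O)^2\le\frac{2}{(1-\epsilon^2)^2}\av{\Delta^2O}\,\Sigma^{(s)} .
\end{equation}

This bound involves only the process $x$. Appendix~\ref{app:lim} shows by approximation that it holds at $\epsilon=0$ for every passive family. If $m=0$, then $\Sigma^{(s)}\le\Sigma$. If $m>0$, then $\xi/s\to v(t)$ in mean square and $2T\chi(s)/s^2\to T/m$ as $s\to0$, so lower semicontinuity of $\KL$ gives $\limsup_{s\to0}\Sigma^{(s)}\le\Sigma$. In both cases, \emph{every passive family obeys}
\begin{equation}\label{main1}
\big(\partial_\epsilon\av O\big|_{\epsilon=0}\big)^2\le2\,\av{\Delta^2O}\,\Sigma .
\end{equation}

In particular, if a perturbation of the kernel satisfies $|\delta\hG|\le c\,\Re\hG$ for $\Re k>0$, then $\hG+\epsilon\,\delta\hG/c$ is a passive family. The linear response to $\delta\Gamma$ therefore obeys
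\begin{equation}\label{main2}
(\delta\av O)^2\le2c^2\av{\Delta^2O}\,\Sigma .
\end{equation}
For a change of a memoryless friction, the prefactor is $1/2$~\cite{vu26}. With memory, the prefactor $2$ in \eqref{main2} cannot be lowered, as shown in Appendix~\ref{app:opt}.

\subsection{Upper bound on the constant}

Let us stretch the kernel to $\Gamma_r(t)=\Gamma(t/r)$ at fixed mass. Then $\hG_r(k)=r\hG(rk)$, and the susceptibility becomes $r^{-1}\chi_x(t/r)$, with $\chi_x$ evaluated at mass $m/r^2$. If $x$ solves \eqref{volt} with kernel $\Gamma_r$, then $x(rt)$ solves it with kernel $\Gamma$, mass $m/r^2$ and speed $r\nu$. Thus
\begin{equation}\label{scal}
\D\av O=-\partial_r\av O_{\Gamma_r}\big|_{r=1},\qquad \partial_r\mu_r(k)=-\mu_r(k)^2\,G'(rk).
\end{equation}

If $\Q<\infty$, then $|\partial_r\mu_r|\le\Q|\mu_r|/r$. By Plancherel's theorem on the line $\Re k=1$ and dominated convergence, the susceptibility is differentiable in $r$ in $L^2(0,t)$. According to Appendix~\ref{app:lim}, $\D\av O$ then always exists, and responses depend only on the first-order change of the kernel, linearly. We may therefore replace $\Gamma_r$ by any passive family with the same direction at $\epsilon=0$. From \eqref{main1} we get the criterion
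\begin{equation}\label{crit}
\partial_\epsilon Z(k,0)=\frac2C\,G'(k)\ \text{ for some passive family}\quad\Longrightarrow\quad\C\le C .
\end{equation}
Its hypothesis already implies $\Q\le C<\infty$, because $|\partial_\epsilon Z(k,0)|\le2\Re\hG(k)$. For every $c>\Q$ the family $Z=\hG+\epsilon\,G'/c$ is passive, and hence $\C\le2\Q$.

\subsection{Lower bound on the constant}

Suppose that $\C<\infty$. We test \eqref{tur} at $\nu=1$ on an unconfined particle, with $U=-f(\nu t)x$ and $O=\int_0^tg(\nu t')\circ\dd x$. Define the bilinear form
\[
B(g,f)=\int_0^tg(t')\,\frac{\dd}{\dd t'}(\chi_x*f)(t')\,\dd t' .
\]
Then $\av O=B(g,f)$, $\av{\Delta^2O}=2TB(g,g)$ and $\Sigma\le B(f,f)/T+\Delta S_x$, where $\Delta S_x$ does not depend on $f$. Let $\dot B$ be the derivative of $B$ along $\Gamma_r$ at $r=1$. Sending the amplitude of $f$ to infinity gives
\[
|\dot B(g,f)|\le\C\sqrt{B(g,g)B(f,f)} .
\]
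For a complex function $u$, we apply this to the real parts and to the imaginary parts of the pair $(u,\e^{i\theta}u)$, add the results, and optimise over $\theta$. This gives
\begin{equation}\label{cplx}
|\dot B(\bar u,u)|\le\C\,\Re B(\bar u,u).
\end{equation}

Fix $k$ with $\sigma=\Re k>0$, and take $u(t')=\e^{k(t'-t)}h(t')$, where $h$ is smooth, vanishes near $t'=0$ and equals $1$ for $t'\ge1$. The Laplace transform of $u$ has a single pole, at $k$, and it decays faster than any power along vertical lines. Positive real functions and their derivatives grow at most polynomially on half-planes of positive abscissa. We can thus differentiate in $r$ under the inversion integral, and shift its contour to the abscissa $\sigma/2$. We find
\[
\frac{\dd}{\dd t'}(\chi_x*u)(t')=\e^{-kt}\big[\mu(k)\e^{kt'}+\mathcal O(\e^{\sigma t'/2})\big],
\]
and the same formula with $-\mu^2G'$ in place of $\mu$ for the derivative in $r$. As $t\to\infty$, it follows that $B(\bar u,u)\to\mu(k)/2\sigma$ and $\dot B(\bar u,u)\to-\mu(k)^2G'(k)/2\sigma$. Dividing \eqref{cplx} by $|\mu|^2$ gives
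\begin{equation}\label{low}
|G'(k)|\le\C\,\Re[mk+\hG(k)] .
\end{equation}

The mass can be removed from this inequality. By \eqref{low}, the function $\varphi=\C(mk+\hG)+\e^{i\theta}G'$ has nonnegative real part for every $\theta$. On the real axis the Schwarz lemma gives $|k\hG'|\le\hG$, so $\varphi(k)/k\to\C m$ as $k\to+\infty$. The Herglotz representation of $\varphi$ then implies $\Re\varphi\ge\C m\Re k$. As $\theta$ is arbitrary, $|G'|\le\C\,\Re\hG$.

We have arrived at the main result. \emph{For every kernel and mass obeying \eqref{hyp}, the best constant in the TUR \eqref{tur} satisfies}
\begin{equation}\label{main}
\boxed{\ \Q\le\C\le2\Q\ }
\end{equation}
\emph{In particular, a TUR of this form exists if and only if $\Q<\infty$, and then $(\D\av O)^2\le2\Q^2\av{\Delta^2O}\,\Sigma$ at all times.}

When $m>0$ and $\Q<\infty$, the term $2m\partial_m$ cannot be dropped from \eqref{D}. Dropping it amounts to changing the mass to $r^2m$ along with $\Gamma_r$, which replaces $G'$ by $2mk+G'$ in \eqref{low}. A finite constant would then force $\Re\hG(1+i\omega)$ to grow at least linearly in $|\omega|$. This is impossible, since a positive harmonic function is integrable on that line against $\dd\omega/(1+\omega^2)$.

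\subsection{State-dependent observables and steady currents}

For overdamped motion in a static potential, \eqref{tur} becomes
\begin{equation}\label{onetime}
\frac{t\,(\partial_t\av R_t)^2}{\av{\Delta^2R}_t}\le\frac{\C^2}2\,\frac{\Sigma}{t} .
\end{equation}
The left-hand side is the signal-to-noise ratio used in~\cite{dit20} for an unconfined particle. Equation~\eqref{onetime} bounds it by the time-averaged entropy production rate, at every time and for anharmonic potentials.

Take in particular $R=x$ and a periodic potential tilted by a force $f$. Suppose that $\av x_t/t\to\bar v\neq0$ and $\av{\Delta^2x}_t/2t\to D$. The entropy of the position is at most that of a Gaussian with the same variance, so $\Sigma\le\sigma_{\rm tot}t+o(t)$ with $\sigma_{\rm tot}=f\bar v/T$. Since $\limsup|\partial_t\av x_t|\ge|\bar v|$, we obtain
\begin{equation}\label{steady}
\frac{D\,\sigma_{\rm tot}}{\bar v^{2}}\ge\frac1{\C^2}\ge\frac1{4\Q^2} .
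\end{equation}

\section{Applications}
\label{sec:appl}

For specific kernels, a better choice of the family in \eqref{crit} narrows or closes the gap in \eqref{main}. Suppose that
\begin{equation}\label{rule}
\hG=\sum_j\frac{\gamma_j}{1+y_j},\qquad G'=\sum_j\frac{\gamma_j\,u_j}{(1+y_j)^2},\qquad\gamma_j\ge0,\quad\Re y_j\ge0,\quad|u_j|\le C,
\end{equation}
where $y_j(k)$ and $u_j(k)$ are analytic for $\Re k>0$ and real for real $k$. Then $\C\le C$, because the family
\[
Z(k,\epsilon)=\sum_j\gamma_j\Big[y_j+\frac{C-\epsilon u_j}{C+\epsilon u_j}\Big]^{-1}
\]
is passive and has $\partial_\epsilon Z(k,0)=2G'/C$.

\subsection{Exponential memory kernel}

The viscoelastic kernel studied in~\cite{dit20} has $\hG=\gamma_0+\sum_{j\ge1}\gamma_j/(1+k\tau_j)$. It fits \eqref{rule} with $y_0=0$, $y_j=k\tau_j$ and $u_j=1$. The limit $k\to0$ in \eqref{Q} gives $\Q\ge1$, so
\begin{equation}
\C=\Q=1
\end{equation}
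for every mass. For $m=0$ this recovers the standard TUR known for this class~\cite{koy20,fun26}. Replacing the sum by an integral gives $\C\le1$ for continuous mixtures of exponentials, such as subdiffusive power laws.

\subsection{Hydrodynamic memory kernel}

A sphere in an incompressible Newtonian fluid has $\hG=\gamma_0(1+\sqrt{k\tau})$, where $\tau$ is the time for vorticity to diffuse over its radius. Here $G'=\gamma_0(1+\frac32\sqrt{k\tau})$. Since $\Re\sqrt k\ge|\sqrt k|/\sqrt2$, we have $\Q=3/\sqrt2$, a value approached as $k\to i\infty$. With $\rho=(1+\epsilon)/(1-\epsilon)$, the family
\[
Z=\gamma_0\big(\rho^{1/3}+\sqrt\rho\,\sqrt{k\tau}\big)
\]
is passive and has $\partial_\epsilon Z(k,0)=2G'/3$. Hence $3/\sqrt2\le\C\le3$, or equivalently
\begin{equation}\label{basset}
\frac29\le\inf\frac{\av{\Delta^2O}\,\Sigma}{(\D\av O)^2}\le\frac49 .
\end{equation}
Backflow thus breaks the standard bound $2$, by a factor between $4.5$ and $9$. These limits do not depend on the size of the sphere or on the fluid. Dividing the usual TUR estimate of the entropy production by $9$ restores a valid lower bound.

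\subsection{Oscillating memory kernel}

A bath with a resonance of frequency $\omega_0$ and quality factor $Q_0$ has
\[
\hG=\gamma_0+\frac{\gamma_1}{1+y},\qquad y=Q_0\Big(\frac k{\omega_0}+\frac{\omega_0}k\Big),\qquad
G'=\gamma_0+\gamma_1\frac{1+2Q_0\omega_0/k}{(1+y)^2},
\]
with $\gamma_0,\gamma_1>0$. Put $L=2Q_0\gamma_1/(\gamma_0+\gamma_1)$. The limit $k\to i\omega_0$ gives $\Q\ge\sqrt{1+L^2}$.

For the upper bound, let $b=(\omega_0-k)/(\omega_0+k)$. The identity $Q_0\omega_0/k=Q_0b+y\,\omega_0/(\omega_0+k)$ shows that \eqref{rule} holds with $y_0=0$, $y_1=y$ and
\[
u_0=1+\frac{Lb}{(1+y)^2}+\frac{\gamma_1}{\gamma_0}\,\frac{2y}{(1+y)^2}\,\frac{\omega_0}{\omega_0+k},\qquad u_1=1+Lb .
\]
Since $|b|\le1$ and $|1+y|^2\ge\max(1,2|y|)$, we obtain
\begin{equation}\label{reso}
\sqrt{1+L^2}\le\C\le L+1+\gamma_1/\gamma_0 .
\end{equation}
Thus $\C/L\to1$ as $Q_0\to\infty$. In this limit the first bound in \eqref{steady} is $1/(4Q_{\rm eff}^2)$, with $Q_{\rm eff}=L/2$. It has the form of the phase-noise law of electronic oscillators~\cite{lee66,ham26}, and here it is a lower bound at any noise strength.

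\subsection{Kernels without an uncertainty relation}

Coupling a damped particle to a semi-infinite harmonic chain gives $\hG=\gamma_0+\gamma_1(\sqrt{1+k^2\tau^2}-k\tau)$. This function is bounded, but its derivative diverges at the band edge $k=i/\tau$. A bath that returns an echo has $\hG=\gamma_0+\gamma_1\e^{-k\tau}$ with $0<\gamma_1<\gamma_0$, and its $G'$ is unbounded along the imaginary axis. In both cases $\Q=\infty$. No relation of the form \eqref{tur} holds, even for $m=0$ and arbitrarily small $\gamma_1>0$.

\section{Conclusions}
\label{sec:concl}

The entropy production alone bounds the precision of a driven particle with memory exactly when the number $\Q$ in \eqref{Q} is finite. This removes the restrictions of~\cite{dit20} to Gaussian statistics and to limiting regimes, at the price of using the accumulated entropy production and the signal \eqref{D}. It also extends the entropic TUR of~\cite{fun26} beyond positive sums of exponentials, to all kernels for which such a relation can hold. Since $\Q$ depends only on the kernel, it is fixed by the equilibrium linear response of the free particle.

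We have found the best constant exactly for exponential kernels and to leading order for sharp resonances. In general \eqref{main} fixes $\C$ only within a factor $2$, and hence the minimal uncertainty product within a factor $4$. The general response bound \eqref{main2} is optimal, so a uniform improvement would have to use the special direction $G'$. Our lower bound uses time-dependent forces, and the best constant for static potentials may be smaller.

\appendix

\section{Analytic Markovian embedding}
\label{app:real}

The representation \eqref{real} is a form of the two-variable realisation theorem~\cite{kum89,agl90}. We derive the version that we need from two standard results.

The first is the strict positive real lemma~\cite{ran96,iwa05}. Let $A,b,c,d$ be complex matrices of compatible sizes, with $d$ a scalar and with all eigenvalues of $A$ in the open right half-plane. If $\Re[d+c(i\omega+A)^{-1}b]>0$ for all $\omega\in\mathbb R\cup\{\infty\}$, there is a Hermitian $\Pi>0$ such that
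\begin{equation}\label{kyp}
\big[\mathrm{diag}(1,\Pi)\,N\big]_+>0,\qquad N=\begin{pmatrix}d&c\\-b&A\end{pmatrix}.
\end{equation}

The second is the matrix Fej\'er--Riesz theorem~\cite{ros85}. A trigonometric matrix polynomial that is positive definite on the unit circle equals $V^\dagger V$ there, where $V$ is a matrix polynomial invertible on the closed disc. The factor is unique under the condition $V(0)>0$.

Since $q=2/(1+k)-1$, we can write $\mu=d(\epsilon)+\sum_{j=1}^nc_j(\epsilon)(1+k)^{-j}$ with real polynomials $d$ and $c_j$. Thus $\mu=d+c(k+A)^{-1}b$, where $b=e_1$ and $Ae_j=e_j-e_{j+1}$, with $e_{n+1}=0$. For each $|\epsilon|=1$ the first result provides a solution $\Pi$ of \eqref{kyp}.

Condition \eqref{kyp} is convex in $\Pi$ and open in $(\Pi,\epsilon)$. A partition of unity on the circle therefore gives a continuous solution $\Pi(\epsilon)$. The entrywise conjugate $\overline{\Pi(\bar\epsilon)}$ is a solution too, and we replace $\Pi$ by the mean of the two. A Fej\'er mean of high enough order is still a solution, and it is a trigonometric polynomial with real coefficients. Write it as $V^\dagger V$ with $V(0)>0$. Uniqueness gives $\overline{V(\bar\epsilon)}=V(\epsilon)$, so $V$ has real coefficients.

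Now set $\tilde V=\mathrm{diag}(1,V)$ and $M=\tilde VN\tilde V^{-1}$. This matrix is analytic on the closed disc and real for real $\epsilon$. It obeys \eqref{real}, since a similarity acting on $w$ leaves that expression unchanged. On the circle,
\[
M=(\tilde V^{-1})^\dagger\,\mathrm{diag}(1,\Pi)N\,\tilde V^{-1},
\]
so $M_+>0$ there. The minimum principle for the harmonic functions $\Re(u^\dagger Mu)$ extends this to the disc.

\section{Passage to general kernels}
\label{app:lim}

\subsection{Dependence on the susceptibility}

Fix $t$ and $s$, and let $\|\cdot\|$ be the norm of $L^2(0,t+s)$. We consider susceptibilities of positive real mobilities that are bounded on $\Re k\ge1$. They form a convex set, on which we need two properties.
\begin{itemize}
\item[(i)] $\av O$ and $\av{\Delta^2O}$ are continuous in $\chi_x$, and $\Sigma^{(s)}$ is upper semicontinuous.
\item[(ii)] If $\chi_x^\epsilon=\chi_x+\epsilon h+o(\epsilon)$ in norm, then $\partial_\epsilon\av O$ exists at $\epsilon=0$ and is a linear function of $h$ alone.
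\end{itemize}

For any function $y$ we have $|(\chi_x*y)(t')|^2\le\|\chi_x\|^2\int_0^{t'}y^2$, and $F$ is Lipschitz in $x$. Picard iteration and Gronwall's lemma then show that \eqref{volt} has a unique continuous solution for each continuous $\zeta$. Applying the same estimate to the differentiated equations shows that the solution depends smoothly on $(\chi_x,\zeta)$. The solution and its derivatives are bounded by polynomials in $|x_0|+\sup|\zeta|$, uniformly for bounded $\|\chi_x\|$.

By \eqref{cov}, the increment of $\zeta$ over a time $\delta$ has variance $2T\chi(\delta)\le2T\|\chi_x\|\sqrt\delta$. As $\zeta$ is Gaussian, Kolmogorov's criterion gives tightness and uniform bounds on all moments of $\sup|\zeta|$. Convergence of $\chi_x$ in norm therefore implies convergence in law of $\zeta$ and of $x$, with uniformly bounded moments. This remains true if the force is switched off at time $t$. It proves the continuity of $\av O$, of $\av{\Delta^2O}$ and of the first term in \eqref{sigx}.

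Apart from continuous terms, $\Sigma^{(s)}$ is the Shannon entropy of the pair $(x(t),\xi)$. Here we take $s$ small, so that $\chi(s)>0$. Up to second moments, this entropy is minus the divergence from a standard Gaussian. Divergences are lower semicontinuous under convergence in law, which proves (i).

For (ii), write $O=\Phi(\chi_x,\zeta,x_0)$. The linearised equation gives
\[
\delta x(t')=\delta\zeta(t')+\int_0^{t'}\varrho(t',t'')\,\delta\zeta(t'')\,\dd t'' ,
\]
with a resolvent kernel $\varrho$ whose $L^1$ norm in $t''$ is uniformly bounded. The second derivative $D^2_\zeta\Phi$ is built from sums and integrals of products of two such expressions. It is thus a measure on $[0,t]^2$, with polynomially bounded total variation. Let $K_h$ be the right-hand side of \eqref{cov} with $h$ in place of $\chi_x$, so that $\sup|K_h|\le3T\sqrt t\,\|h\|$. Gaussian integration by parts along the segment between two susceptibilities gives the interpolation formula
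\begin{equation}
\av O_{\chi_x+h}-\av O_{\chi_x}=\int_0^1\Big\langle D_{\chi_x}\Phi[h]+\frac12\iint K_h\,\dd(D^2_\zeta\Phi)\Big\rangle_{\chi_x+\theta h}\dd\theta .
\end{equation}
At each base point, the average on the right is a linear functional of $h$ with locally bounded norm. For a fixed argument it is continuous in the base point, by the convergence in law shown above. This proves (ii).

\subsection{Polynomial approximation}

Given a passive family, regard its mobility as an analytic function $\mu(q,\epsilon)$ on $|q|,|\epsilon|<1$. With $r_n=1-1/n$, the function $\mu(r_nq,r_n\epsilon)$ is analytic on the closed bidisc, and its real part has a positive minimum there. Let $\mu_n$ be a Taylor polynomial of this function whose uniform error is smaller than both that minimum and $1/n$. Then \eqref{poly} applies to $\mu_n$.

The half-plane $\Re k\ge1$ corresponds to the disc $|q+\frac12|\le\frac12$, which $q\mapsto r_nq$ maps into itself. For $|\epsilon|\le1/2$ we also have $|\mu(k,\epsilon)|\le3|\mu(k,0)|$. The $\mu_n$ are therefore uniformly bounded for $\Re k\ge1$ and $|\epsilon|\le1/2$. For each $k$ they converge to $\mu$, uniformly in these $\epsilon$. Plancherel's theorem on $\Re k=1$ and dominated convergence give
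\[
\sup_{|\epsilon|\le1/2}\|\chi_x^{n,\epsilon}-\chi_x^\epsilon\|\to0 .
\]
With Cauchy's estimates, the same bound shows that $\chi_x^\epsilon$ is differentiable in norm at $\epsilon=0$.

Fix $\delta>0$. By (i) and \eqref{poly}, there are $n_0$ and $\epsilon_0>0$ such that
\[
|\partial_\epsilon\av O_{n,\epsilon}|\le\sqrt{2\av{\Delta^2O}\,\Sigma^{(s)}}+\delta\qquad\text{for }n\ge n_0,\ |\epsilon|\le\epsilon_0 ,
\]
where the right-hand side refers to the original kernel. Note that $\Sigma^{(s)}\ge0$, by (i) and \eqref{ep}. We integrate from $0$ to $\epsilon$, let $n\to\infty$, divide by $\epsilon$, and let $\epsilon\to0$ using (ii). As $\delta$ is arbitrary, \eqref{poly} holds at $\epsilon=0$ for the given family.

\section{Optimality of the response bound}
\label{app:opt}

Suppose that \eqref{main2} always held with a prefactor $\alpha$ in place of $2$. Take $m=0$ and $\hG=\gamma_0+\gamma/(1+k\tau)$. This GLE describes the coordinate $x$ of a reversible diffusion $(x,x')$ with frictions $\gamma_0$ and $\gamma$ in the potential $U(x)+\gamma(x-x')^2/2\tau$. Let $U$ be an even double well, quadratic at infinity, with nondegenerate minima at $\pm1$ and a barrier of height $\Delta U$ and curvature $U''(0)=-\kappa<0$.

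We use the Eyring--Kramers theorem~\cite{bov05,mic19}, where the second reference covers wells of equal depth. As $T\to0$, exactly one nonzero relaxation rate tends to zero, namely
\[
\Lambda=[1+o(1)]\,\frac\ell\pi\sqrt{\frac{U''(1)}\kappa}\;\e^{-\Delta U/T},
\]
and the rest of the nonzero spectrum stays bounded away from zero. Here $\ell$ is the unstable rate at the saddle, which is the positive root of $G(\ell)=\kappa$~\cite{gro80}.

Let $\phi(x)$ be smooth and odd, with $|\phi|\le1$ and $\phi=1$ for $x\ge1/2$. Its Dirichlet form is exponentially small. It therefore differs from the normalised slow eigenfunction by $o(1)$ in the equilibrium $L^2$ norm. Choose $P_0=(1+\theta\phi)P^{\rm eq}$ with $0<\theta<1$, the observable $O=\phi(x(t))-\phi(x_0)$, and a time $t$ with $\Lambda t\to\vartheta$. The density relative to equilibrium stays between $1-\theta$ and $1+\theta$, and at time $t$ it equals $1+\theta\e^{-\vartheta}\phi+o(1)$ in that norm. Using also the reflection symmetry, we find
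\[
\av O\to-\theta(1-\e^{-\vartheta}),\qquad\av{O^2}\to2(1-\e^{-\vartheta}),\qquad\Sigma\to J(\theta)-J(\theta\e^{-\vartheta}),
\]
where $J(\theta)=\frac12\sum_\pm(1\pm\theta)\ln(1\pm\theta)=\theta^2/2+\mathcal O(\theta^4)$.

We integrate the square root of the assumed inequality along a smooth curve of parameters $(\gamma_0,\gamma,\tau)$, at fixed $t$. Since $|O|\le2$ and $\Sigma\le\ln2$, we may let $T\to0$ under the integral, and in the limit $\vartheta$ is proportional to $\ell$ along the curve. We then shrink the curve to a point and let $\theta\to0$ and $\vartheta\to0$. The result is
\begin{equation}\label{gh}
(\delta\ln\ell)^2=\Big[\frac{\delta\hG(\ell)}{G'(\ell)}\Big]^2\le2\alpha c^2 .
\end{equation}

Changes of the three parameters span the functions $1$, $(1+k\tau)^{-1}$ and $(1+k\tau)^{-2}$. We may therefore take
\[
\delta\hG=\frac{(\sqrt{\gamma_0+\gamma}+\sqrt{\gamma_0}\,k\tau)^2}{(1+k\tau)^2}.
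\]
On the imaginary axis $|\delta\hG|=\Re\hG$, so $c=1$ by the maximum principle. Choosing $\kappa$ such that $\ell\tau=\sqrt{\gamma/\gamma_0}$ gives
\[
\frac{\delta\hG(\ell)}{G'(\ell)}=\frac{(\sqrt{\gamma_0+\gamma}+\sqrt\gamma)^2}{(\sqrt{\gamma_0}+\sqrt\gamma)^2+\gamma}\to2\qquad\text{as }\gamma/\gamma_0\to\infty .
\]
Hence \eqref{gh} requires $\alpha\ge2$.

\end{document}
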